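\documentclass[10pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\sect}[1]{\bigskip\noindent\underline{\bf #1}\par\bigskip}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf EXACT LINEAR MAGNETORESISTIVITY}
\centerline{\bf OF STRONGLY INHOMOGENEOUS LAYERED SYSTEMS}
\centerline{\bf IN A TILTED MAGNETIC FIELD}
\bigskip

\begin{quote}
\footnotesize
The high-field resistivity is found exactly for layered (columnar) Drude conductors, which are random and statistically isotropic in a plane and uniform along its normal. Let the field make any angle $0<\theta\le\pi/2$ with the normal. It is proved that the transverse resistivity grows linearly whenever the carrier charge density $n$ is inhomogeneous and has nonzero mean. The number of phases, their concentrations, their finite contrast and their geometry are arbitrary. Under a weak condition on correlations the slope does not depend on the geometry and equals
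$$
K=\frac{\av{n^2}-\av{n}^2}{\av{n}^2}\,
\frac{\av{r}}{\sqrt{\av{r}\av{rn^2}-\av{rn}^2\cos^2\theta}},
$$
where $r$ is the local zero-field resistivity. For a finite correlation range and a finite density of interfaces, the deviation from $KH$ is at most of order $\ln^2H/\sin^4\theta$. The compensated case $\av{n}=0$ is also solved. The law applies even to media whose magnetoresistance is bounded in a perpendicular field.
\end{quote}

\centerline{PACS: 72.15.Gd, 72.20.My, 72.80.Ng, 72.80.Tm}

\sect{1. Introduction}

The resistance of doped silver chalcogenides rises almost linearly over a very wide range of magnetic fields \cite{Xu}. The effect is strongest where the Hall coefficient changes sign \cite{Lee}. One explanation is quantum \cite{Abr}. The other is classical and attributes the effect to the distortion of current lines by inhomogeneities. It goes back to Herring \cite{Her}, who obtained a linear law in second-order perturbation theory. Dreizin and Dykhne \cite{DD} found that for three-dimensional disorder this expansion fails at high fields and gives way to $H^{2/3}$. The effective medium approximation gives the same power \cite{BS}. Much of the later evidence for a classical linear law comes from networks and effective medium calculations \cite{PL,KOW,Ram}.

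More is known for planar two-phase systems in a perpendicular field. Duality reduces them to systems without a field \cite{Dyk,Mil}. The same holds for layered systems, by which we mean columnar media that do not vary along the normal to the plane. Bulgadaev and Kusmartsev \cite{BK} applied this reduction to three approximate zero-field conductivities. They obtained explicit expressions for the magnetoresistance and reported a large, nearly linear effect over ranges of concentration. Their exact linear law, like that of Guttal and Stroud \cite{GS}, concerns two statistically equivalent phases at concentration $1/2$ (see also \cite{MB}). At other concentrations the answer depends on the model, and the effective medium approximation saturates \cite{GS}.

Other field directions have also been studied in columnar media. For an in-plane field there are an effective medium theory \cite{BSt} and a scaling theory \cite{BBS}, applied mainly to mixtures containing insulators or perfect conductors. There are also exact duality relations \cite{StB}, bounds \cite{BM} and high-contrast homogenization results \cite{CP}. We know of no proof of a linear law, and no exact slope, for a general random medium at arbitrary concentration and contrast.

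This letter gives both, for layered systems in a field of any direction except the exact normal. No self-duality, dilution, weak contrast or closure approximation is assumed. Section 2 reduces the effective resistivity to a resolvent. Section 3 states and proves the result. Section 4 specializes it to the two-phase systems of \cite{BK} and shows that the exact normal has to be excluded.

\sect{2. Effective resistivity in a tilted field}

The local Ohm law is
\begin{equation}\label{ohm}
{\bf E}=r\,{\bf j}+n^{-1}\,{\bf H}\times{\bf j},\qquad
{\bf H}=H(s,0,c),\quad s=\sin\theta,\quad c=\cos\theta .
\end{equation}
Here $n$ is the signed charge density of the carriers, so the mobility is $\mu=1/(rn)$. The pair $(r,n)$ depends only on $\xi=(x,y)$. It is a measurable, stationary, ergodic random field whose law is invariant under rotations of the plane. We assume that $n$ is not constant and that, with $q=rn^2$,
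$$
0<r_-\le r\le r_+<\infty,\qquad 0<q_-\le q\le q_+<\infty .
$$
Both signs of $n$ and continuous distributions are allowed.

We write $\bar a=\av{a}$, $\tilde a=Pa=a-\bar a$ and $\|a\|^2=\av{|a|^2}$. Units are fixed once, so that $H$ is dimensionless. The letter $C$ denotes positive constants that depend on the medium but not on $H$ or $\theta$.

The effective resistivity has its usual definition \cite{JKO}. One solves (\ref{ohm}) with ${\rm curl}\,{\bf E}=0$ and ${\rm div}\,{\bf j}=0$ for stationary square-integrable fields independent of $z$, and sets $\av{\bf E}=\hat\rho\av{\bf j}$. In particular, $E_z$ is constant. The $y$ axis lies in the plane and is perpendicular to ${\bf H}$. The transverse magnetoresistance is therefore
\begin{equation}\label{R}
R(H,\theta)=\sigma_{e0}\,\rho_{yy}(H,\theta)-1,
\end{equation}
where $\sigma_{e0}$ is the in-plane effective conductivity at $H=0$.

Let $0<\theta\le\pi/2$, and let the small parameter be
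$$
\ep=1/(Hs^2)\le 1/2 .
$$
We use a rescaled form of the mixed variables known from the theory of laminates \cite{Bac}:
$$
v=\Big(\frac{j_x}{s},\frac{E_y}{Hs}\Big),\qquad w=(sE_x,\;Hs\,j_y).
$$
Put $f=(-c,n)$, $e_1=(1,0)$ and $\chi=(1+s^2\ep^2r^2n^2)^{-1}$. Solving (\ref{ohm}) for $E_x,j_y,j_z$ gives exactly
\begin{equation}\label{mixed}
w=M_\chi v+\chi fE_z,\qquad
j_z=-\chi f\cdot v+\chi s^2\ep^2qE_z,
\end{equation}
where $M_\chi=r(s^2e_1e_1^T+\chi ff^T)$. Setting $\chi=1$ gives the matrix
\begin{equation}\label{M}
M=r\begin{pmatrix}1&-cn\\-cn&n^2\end{pmatrix},\qquad
\Delta^2:=\det\bar M=\av{r}\av{rn^2}-c^2\av{rn}^2 .
\end{equation}
The matrices $M_\chi$ and $M$ are symmetric, positive and bounded. Since $\det M_\chi=s^2r^2n^2\chi$, both are at least $s^2/C$. Since $n$ is not constant, the Cauchy--Schwarz inequality gives $1/C\le\Delta\le C$ for all $\theta$.

Functions of the wave vector $k=(k_x,k_y)$ act on stationary fields as Fourier multipliers. The spectral measure $\nu_a$ of a field $a$ is defined by $\av{a(0)^*a(\xi)}=\int e^{ik\cdot\xi}d\nu_a(k)$. We put $\nu=\nu_{\tilde n}$.

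No zero-mean field has spectral weight on a line through the origin. Indeed, ergodicity excludes weight at $k=0$. A component carried by one line is then orthogonal to all its small nonzero rotations. Rotations act continuously in mean square, so this component vanishes. Hence
$$
\tau=\frac{k_x}{\ep k_y}
$$
is a self-adjoint operator on zero-mean fields. It is even in $k$, so it preserves real fields. The equations $\partial_yE_x=\partial_xE_y$ and $\partial_xj_x+\partial_yj_y=0$ become
\begin{equation}\label{con}
\tilde w=\tau J\tilde v,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
The operator $\tau J$ is skew-adjoint and $M\ge s^2/C$. On zero-mean vector fields we may therefore define
\begin{equation}\label{G}
G=(PM-\tau J)^{-1},\qquad \|G\|\le Cs^{-2}.
\end{equation}
The operator $G_\chi$, defined with $M_\chi$, obeys the same bound. Equations (\ref{mixed}) and (\ref{con}) give
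$\tilde v=-G_\chi P(M_\chi\bar v+\chi fE_z)$.

Now $1-\chi\le Cs^2\ep^2$, so $\|G_\chi-G\|\le Cs^{-2}\ep^2$. Averaging (\ref{mixed}), we obtain
\begin{equation}\label{eff}
\bar w=M_e\bar v+f_eE_z,\qquad \bar j_z=-f'_e\cdot\bar v+\Sigma E_z,
\end{equation}
where, up to errors bounded by $Cs^{-2}\ep^2$,
\begin{equation}\label{coef}
\begin{aligned}
M_e&=\bar M-\av{\tilde MG\tilde M},& f_e&=\bar f-\av{\tilde MG\tilde f},\\
(f'_e)^T&=\bar f^{\,T}-\av{\tilde f^{\,T}G\tilde M},\qquad& \Sigma&=\av{\tilde f\cdot G\tilde f}.
\end{aligned}
\end{equation}
Here $G$ acts on the columns of $\tilde M$, and $\tilde f=(0,\tilde n)$. Taking the mean current along $y$, and then along $z$, in (\ref{eff}) gives
\begin{equation}\label{rho}
\rho_{yy}=\frac{H}{Q}\,\frac{\Sigma}{\ep},\qquad
\rho_{zz}=\frac{M_{e22}}{Q},\qquad Q=M_{e22}\Sigma+f_{e2}f'_{e2}.
\end{equation}
It remains to find $\Sigma$ to first order in $\ep$.

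\sect{3. Magnetoresistance of layered inhomogeneous systems}

We shall use two conditions on the correlations.

\medskip
\noindent(C1) For all $T>0$,
$\;\big\langle\big(\int_0^T\tilde n(x,0)\,dx\big)^4\big\rangle\le CT^2$.

\medskip
\noindent(C2) There is a length $\ell$ such that the restrictions of $(r,n)$ to any two sets at distance at least $\ell$ are independent. Moreover, $\av{(n(\xi)-n(0))^2}\le C|\xi|$.

\medskip
Condition (C1) holds whenever the two-point and four-point cumulants of $n$ along a line are absolutely integrable. In particular it follows from (C2). The inequality in (C2) holds for any mixture of homogeneous phases with finite interface length per unit area. Define
\begin{equation}\label{K}
A=\frac{\bar r\,\av{\tilde n^2}}{\Delta},\qquad
K=\frac{A}{\bar n^2}\quad(\bar n\ne0).
\end{equation}

\noindent{\bf Theorem.} {\it Let $0<\theta\le\pi/2$. In (a)--(c) let $\bar n\neq0$. Limits are taken as $H\to\infty$ at fixed $\theta$.

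\smallskip
(a) For every medium of Section 2, with no condition on correlations,
\begin{equation}\label{a}
s\sqrt{\frac{r_-}{q_+}}-o(1)\le
\frac{\bar n^2}{\av{\tilde n^2}}\,\frac{\rho_{yy}}{H}
\le\frac1s\sqrt{\frac{r_+}{q_-}}+o(1).
\end{equation}
The other diagonal components saturate:
\begin{equation}\label{sat}
\rho_{xx}\to\bar r+\frac{\av{r\tilde n^2}}{\bar n^2}\cot^2\theta,\qquad
\rho_{zz}\to\frac{\av{rn^2}}{\bar n^2}.
\end{equation}

(b) Under (C1), $\rho_{yy}=KH+o(H)$.

\smallskip
(c) Under (C2), there are constants $C_0,C$, independent of $\theta$, such that
\begin{equation}\label{c}
|\rho_{yy}-KH|\le C\,\frac{\ln^2H}{\sin^4\theta}
\qquad\mbox{whenever }H\sin^4\theta\ge C_0 .
\end{equation}

(d) If $\bar n=0$ and (C1) holds, then}
\begin{equation}\label{d}
\frac{\rho_{xx}}{H}\to\frac{\cos^2\theta}{A},\qquad
\frac{\rho_{zz}}{H}\to\frac{\sin^2\theta}{A},\qquad
\frac{\rho_{yy}}{H^2}\to\frac{\sin^2\theta}{\av{rn^2}} .
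\end{equation}

The proof takes six steps. Its main point is that $M$ may be replaced by $\bar M$ in the leading term of $\Sigma$, although $\tilde M$ is not small.

\step{(1) The averaged operator.}
Call a field {\it local} if its components are linear combinations of $\tilde r$, $P(rn)$, $\tilde q$ and $\tilde n$, with constant coefficients bounded by $C$. Local fields are bounded and have zero mean. Their spectral and cross-spectral measures are rotation invariant. On each circle $|k|={\rm const}$ the polar angle $\varphi$ is thus uniform, and $\tau=\ep^{-1}\cot\varphi$ has a Cauchy distribution. For local scalars $a,a'$ and a bounded function $m$,
\begin{equation}\label{cauchy}
\av{a'\,m(\tau)a}=\av{a'a}\int_{-\infty}^{\infty}
\frac{\ep\,m(t)\,dt}{\pi(1+\ep^2t^2)} .
\end{equation}
For $m(t)=(t^2+b^2)^{-1}$ with $b>0$, the integral is $\ep/[b(1+\ep b)]$. In particular, with
$$
\omega=(1+\tau^2)^{-1/2},
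$$
the average of $\omega^2$ over each circle is at most $\ep$.

The averaged resolvent is the multiplier
\begin{equation}\label{G0}
G_0=(\bar M-\tau J)^{-1}=\frac{\Delta^2\bar M^{-1}+\tau J}{\tau^2+\Delta^2},
\qquad |G_0|\le C\omega .
\end{equation}
Its odd part drops out of (\ref{cauchy}). For local vector fields $F,F'$ we get
\begin{equation}\label{born}
\av{F'\cdot G_0F}=\frac{\ep\Delta}{1+\ep\Delta}\av{F'\cdot\bar M^{-1}F},
\qquad \|G_0F\|+\|G_0^*F\|\le C\sqrt\ep .
\end{equation}
In particular, $\av{\tilde f\cdot G_0\tilde f}=A\ep/(1+\ep\Delta)$.

The operator $V=P\tilde M$ is bounded and self-adjoint on zero-mean fields. The resolvent identity, applied twice, gives
\begin{equation}\label{res}
G=G_0-G_0(V-VGV)G_0 .
\end{equation}
By (\ref{G}) and (\ref{born}), $|\av{F'\cdot GF}|\le Cs^{-2}\ep$ for local $F,F'$. Hence
\begin{equation}\label{rough}
|M_e-\bar M|+|f_e-\bar f|+|f'_e-\bar f|+|\Sigma|\le Cs^{-2}\ep .
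\end{equation}

\step{(2) Proof of (a).}
Put $u=G\tilde f$ and ${\cal E}=\av{\tilde nu_2}$, so that $|\Sigma-{\cal E}|\le Cs^{-2}\ep^2$. The equation for $u$ reads
\begin{equation}\label{u}
P(Mu)_1=\tau u_2,\qquad P(Mu)_2+\tau u_1=\tilde n .
\end{equation}
It implies ${\cal E}=\av{u\cdot Mu}$. Completing the square in two ways,
\begin{equation}\label{sq}
u\cdot Mu=\frac{(Mu)_1^2}{r}+s^2qu_2^2=\frac{(Mu)_2^2}{q}+s^2ru_1^2 .
\end{equation}

Let $B_1=\tau^2/r_++s^2q_-$. The first forms of (\ref{u}) and (\ref{sq}) give ${\cal E}\ge\|B_1^{1/2}u_2\|^2$. Thus ${\cal E}=\av{\tilde nu_2}\le\|B_1^{-1/2}\tilde n\|\,{\cal E}^{1/2}$.

Let $B_2=q_++\tau^2/(s^2r_-)$ and $\phi=B_2^{-1}\tilde n$. The second forms give
$$
\av{\tilde n\phi}=\av{(Mu)_2\,\phi}+\av{u_1\,\tau\phi}
\le{\cal E}^{1/2}\av{\phi B_2\phi}^{1/2}={\cal E}^{1/2}\av{\tilde n\phi}^{1/2}.
$$
Together these two estimates say that
$$
\av{\tilde nB_2^{-1}\tilde n}\le{\cal E}\le\av{\tilde nB_1^{-1}\tilde n}.
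$$
By (\ref{cauchy}), the outer terms divided by $\ep\av{\tilde n^2}$ tend to $s\sqrt{r_-/q_+}$ and $s^{-1}\sqrt{r_+/q_-}$. By (\ref{rough}), $Q\to\bar n^2$. Now (\ref{rho}) gives (\ref{a}) and the limit of $\rho_{zz}$.

For $\rho_{xx}$ set $\bar w_2=\bar j_z=0$ in (\ref{eff}). The resulting system for $(\bar v_2,E_z)$ has determinant $Q\to\bar n^2\ne0$, so we may pass to the limit in it. In the limit $\bar f\cdot\bar v=0$, that is, $\bar v=(\bar j_x/s)(1,c/\bar n)$. Then
$$
\bar E_x\bar j_x=\bar v\cdot\bar M\bar v
=\av{r[s^2\bar v_1^2+(f\cdot\bar v)^2]},
$$
which is the first formula in (\ref{sat}).

\step{(3) Reduction of the error.}
Put $g=G_0\tilde f$ and $g'=G_0^*\tilde f$. By (\ref{res}),
$$
{\cal E}-\frac{A\ep}{1+\ep\Delta}=-\av{g'\cdot\tilde Mg}+\av{Vg'\cdot G\,Vg}.
$$
Since $|G_0|\le C\omega$ and $\omega\le1$, identity (\ref{res}) also gives
$$
|\av{X'\cdot GX}|\le Cs^{-2}\|\omega^{1/2}X'\|\,\|\omega^{1/2}X\|
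$$
for all zero-mean $X,X'$. By (\ref{G0}), the components of $g$ and $g'$ are linear combinations, with bounded coefficients, of
$$
h_\pm=(\tau\mp i\Delta)^{-1}\tilde n,\qquad \|h_\pm\|\le C\sqrt\ep .
$$
Consequently
\begin{equation}\label{red}
|\Sigma-A\ep|\le Cs^{-2}(\ep^2+W),\qquad
W=\max\Big(|\av{a\,h\,h'}|+\|\omega^{1/2}P(ah)\|^2\Big).
\end{equation}
The maximum is over the entries $a$ of $\tilde M$ and over $h,h'\in\{h_+,h_-\}$.

\step{(4) Under (C1), $W=o(\ep)$.}
Fix $\theta$. Let $\gamma$ be a smooth even function with $0\le\gamma\le1$, equal to 1 on $[-1,1]$ and to 0 outside $[-2,2]$. For large $N$ put
$$
h_N=\gamma(\tau/N)\,\beta_N(k_y)\,h,\qquad
\beta_N(k_y)=\gamma(k_y/N)\,[1-\gamma(Nk_y)] .
$$
Since $|k_y|=|k|(1+\ep^2\tau^2)^{-1/2}$, rotation invariance gives
$$
\frac{\|h-h_N\|^2}{\ep}=\int d\nu(k)\int
\frac{\big[1-\gamma(t/N)\,\beta_N\big(|k|/\sqrt{1+\ep^2t^2}\big)\big]^2}
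{\pi(1+\ep^2t^2)(t^2+\Delta^2)}\,dt .
$$
By dominated convergence this tends to zero when first $\ep\to0$ and then $N\to\infty$. As $a$ and $\omega$ are bounded, it suffices to treat $h_N,h'_N$ at fixed $N$.

The field $h_N$ is obtained from $\tilde n$ by a multiplier $\Psi(k_x/\ep,k_y)$. The function $\Psi$ is smooth, compactly supported and independent of $\ep$. The spectrum of $h_N$ lies in the set
\begin{equation}\label{slow}
|k_x|\le4N^2\ep,\qquad |k_y|\le2N .
\end{equation}
There is therefore a Schwartz function $\psi$, independent of $\ep$, such that
$$
h_N(0)=\iint\ep\,\psi(\ep x,y)\,\tilde n(x,y)\,dx\,dy
=-\iint\ep^2(\partial_1\psi)(\ep x,y)\,S(x,y)\,dx\,dy,
$$
where $S(x,y)=\int_0^x\tilde n(x',y)\,dx'$. In the norm $\|\cdot\|_4=\av{|\cdot|^4}^{1/4}$, condition (C1) says that $\|S(x,y)\|_4\le C|x|^{1/2}$. Minkowski's inequality now gives
\begin{equation}\label{L4}
\|h_N\|_4\le C_N\sqrt\ep .
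\end{equation}

Next put $a_\delta=[1-\gamma(k_x/\delta)]\,\gamma(\delta k_y)\,a$. This is a convolution of $a$ with a measure whose total variation is bounded uniformly in $\delta$, so $|a_\delta|\le C$. The line $k_x=0$ has no spectral weight, so $a_\delta\to a$ in mean square as $\delta\to0$. By boundedness, $\|a-a_\delta\|_4\to0$ as well.

By (\ref{L4}) and H\"older's inequality, replacing $a$ by $a_\delta$ changes $ah_N$ by at most $C_N\sqrt\ep\,\|a-a_\delta\|_4$ in the norm $\|\cdot\|$. It changes $\av{ah_Nh'_N}$ by at most $C_N\ep\|a-a_\delta\|_4$. So it suffices to treat $a_\delta$ at fixed $\delta$.

The spectrum of a product lies in the sum of the spectra. For small $\ep$, the spectrum of $a_\delta h_N$ thus lies in the set $|k_x|\ge\delta/2$, $|k_y|\le2N+2/\delta$. This set is disjoint from the symmetric set (\ref{slow}), so $\av{a_\delta h_Nh'_N}=0$. On it $\omega\le C_{N,\delta}\,\ep$, so $\|\omega^{1/2}P(a_\delta h_N)\|^2\le C_{N,\delta}\,\ep^2$. Letting $\ep\to0$, then $\delta\to0$, then $N\to\infty$ proves that $W=o(\ep)$.

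\step{(5) Under (C2), $W\le C\ep^2L^2$, where $L=\ln(1/\ep)$.}
By isotropy,
$$
\av{(n(\xi)-n(0))^2}=2\int[1-J_0(|k||\xi|)]\,d\nu(k),
$$
where $J_0$ is the Bessel function. Since $\sup_{t\ge1}J_0(t)<1$, condition (C2) gives $\nu\{|k|\ge\kappa\}\le C/\kappa$. Hence
\begin{equation}\label{tail}
\int\min\{1,\ep(1+|k|)\}\,d\nu(k)\le C\ep L .
\end{equation}

Split $h$ into two parts according to the sign of $k_y$, and put $\lambda=\ep\Delta|k_y|$. On one of the two half-planes the multiplier defining $h$ is
\begin{equation}\label{side}
\frac{\ep k_y}{k_x-i\lambda}=i\ep k_y\int_0^\infty e^{-\lambda t}e^{-ik_xt}\,dt .
\end{equation}
The factor $e^{-ik_xt}$ replaces $\tilde n(x,y)$ by $\tilde n(x-t,y)$. On the other half-plane there is the same representation, up to sign, with $x+t$ in place of $x-t$. A multiplier depending only on $k_y$ acts along lines $x={\rm const}$. Thus a range of $t$ in (\ref{side}) gives a field that depends only on the medium in the corresponding strip. (One first restricts $|k_y|$ to a compact subset of $(0,\infty)$, where the integral converges in norm, and then takes the mean-square limit.)

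Write $h=h^{\rm near}+h^{\rm far}$ for the contributions of $t\le2\ell$ and $t\ge2\ell$. All such contributions have zero mean. The far multiplier is the full one times a factor of modulus $e^{-2\ell\lambda}$, so it is bounded by $C\omega$. The near multiplier is then bounded by $C\omega$, and also by $2\ell\ep|k|$. By the Cauchy law and (\ref{tail}),
\begin{equation}\label{near}
\|h^{\rm near}\|^2\le C\ep\int d\nu(k)\int\min\Big\{\frac1{1+t^2},\ep^2|k|^2\Big\}dt
\le C\ep^2L .
\end{equation}

We claim that every term of $\av{ahh'}$ with a far factor vanishes. Evaluate it at the origin, and split the other $h$-factor at $t=\ell$. For the part $t\le\ell$, the far factor is independent of the other two factors. For the part $t\ge\ell$, the factor $a(0)$ is independent of the other two. In both cases the independent factor has zero mean. Only the product of the near parts remains, and (\ref{near}) gives
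$$
|\av{ahh'}|\le C\ep^2L .
$$

By (\ref{near}), $\|\omega^{1/2}P(ah^{\rm near})\|^2\le C\ep^2L$ too. It remains to treat $ah^{\rm far}$. Let $b$ be the part of $h^{\rm far}$ given by (\ref{side}); the other part is treated in the same way with left and right exchanged. The value $b(x,y)$ depends only on the half-plane $x'\le x-2\ell$. For $\xi=(x,y)$ we have the exact factorization
\begin{equation}\label{fact}
\av{a(0)b(0)^*a(\xi)b(\xi)}=\av{a(0)a(\xi)}\,\av{b(0)^*b(\xi)} .
\end{equation}
For $0\le x\le\ell$, both $b$-factors depend on $x'\le-\ell$ and both $a$-factors on $x'\ge0$, which proves (\ref{fact}). For $x\ge\ell$, the factor $a(\xi)$ is independent of the other three, and both sides vanish. Negative $x$ follows by stationarity and complex conjugation.

The zero-mean field $ab$ therefore has spectral measure $\nu_a*\nu_b$, and
\begin{equation}\label{conv}
\|\omega^{1/2}(ab)\|^2\le C\int d\nu(k')\,\omega(k')^2\int d\nu_a(k)\,\omega(k+k').
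\end{equation}
To estimate the inner integral, put $\alpha=\min\{1,\ep(1+|k'|)\}$, so that $\ep\le\alpha\le1$. If $\alpha=1$ the integral is at most $C$. Otherwise we use
$$
\omega(k+k')\le\min\Big\{1,\frac{\ep|k_y|}{|k_x+k'_x|}\Big\}
+\min\Big\{1,\frac{\alpha}{|k_x+k'_x|}\Big\}.
$$
With $t_0=-k'_x/|k|$, the average of the first term over a circle $|k|={\rm const}$ is
$$
\frac1\pi\int_{-1}^1\min\Big\{\frac1{\sqrt{1-t^2}},\frac{\ep}{|t-t_0|}\Big\}dt\le C\ep L .
$$
Here the first entry of the minimum is used for $|t-t_0|\le\ep^2$ and the second elsewhere.

For the second term, note that the $k_x$-marginal of $\nu_a$ has finite mass and a bounded density. Indeed, its Fourier transform $\av{a(0)a(x,0)}$ is bounded and vanishes for $|x|\ge\ell$. The second term thus integrates to at most $C\alpha\ln(e/\alpha)\le C\alpha L$.

In all cases the inner integral in (\ref{conv}) is at most $C\alpha L$. This bound depends only on $|k'|$, and the circular average of $\omega^2$ is at most $\ep$. By (\ref{tail}), the right side of (\ref{conv}) is at most $C\ep^2L^2$, as required.

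\step{(6) Proof of (b), (c) and (d).}
Under (C1), step (4) and (\ref{red}) give $\Sigma/\ep\to A$. Together with $Q\to\bar n^2$ and (\ref{rho}), this proves (b).

For (c), note that $s^{-2}\ep=1/(Hs^4)$. For large $C_0$, (\ref{rough}) gives $|Q-\bar n^2|\le Cs^{-2}\ep$ and $Q\ge\bar n^2/2$. Step (5) and (\ref{red}) give $|\Sigma/\ep-A|\le Cs^{-2}\ep L^2$. Hence
$$
|\rho_{yy}-KH|\le CHs^{-2}\ep L^2\le Cs^{-4}\ln^2H .
$$

For (d), fix $\theta$ and let $\bar n=0$. Then $f_{e2}$ and $f'_{e2}$ are $O(\ep)$, while $\Sigma/\ep\to A>0$. So $Q=\bar q\,\Sigma\,(1+O(\ep))$, and (\ref{rho}) gives the limits for $\rho_{yy}$ and $\rho_{zz}$. For a mean current along $x$, solving (\ref{eff}) gives
$$
\frac{\bar v_2}{\bar v_1}=-\frac{M_{e21}\Sigma+f_{e2}f'_{e1}}{Q}=O(1),\qquad
\frac{E_z}{\bar v_1}=\frac{M_{e22}f'_{e1}-M_{e21}f'_{e2}}{Q}=-\frac c\Sigma+O(1).
$$
Therefore $\rho_{xx}=\bar w_1/(s^2\bar v_1)=c^2/(s^2\Sigma)+O(1)$. This gives the first limit in (\ref{d}) and completes the proof. $\square$

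\sect{4. Discussion and comparison with earlier results}

{\it Two phases.} Take the systems of \cite{BK}, with concentrations $p_1+p_2=1$, conductivity ratio $\zeta=\sigma_{20}/\sigma_{10}\le1$ and mobility ratio $\eta=\mu_2/\mu_1\ne0$. Use units in which $\sigma_{10}=\mu_1=1$. Then $r_1=n_1=1$, $r_2=1/\zeta$ and $n_2=\zeta/\eta$. Under (C1), equations (\ref{R}) and (\ref{K}) give $R/H\to\sigma_{e0}K$, with
\begin{equation}\label{two}
K=\frac{p_1p_2(\eta-\zeta)^2}{(p_1\eta+p_2\zeta)^2}\;
\frac{|\eta|\,(p_1\zeta+p_2)}
{\sqrt{\zeta p_1p_2(\eta-\zeta)^2+\zeta^2(p_1\eta+p_2)^2\sin^2\theta}} .
\end{equation}
This holds for $\eta\ne\zeta$ at every concentration except the compensation point $p_1\eta+p_2\zeta=0$, where (\ref{d}) applies. Droplets and randomly oriented stripes of bounded length have the same $K$. Their geometry affects the slope of $R$ only through the zero-field normalization $\sigma_{e0}$.

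The coefficient is large at strong contrast. For $\eta=1$ and $\zeta\to0$ one has $K\simeq(p_2/p_1)^{3/2}\zeta^{-1/2}$ at every angle. For a self-dual medium, $p_1=1/2$ and $\sigma_{e0}=\sqrt\zeta$. At $\eta=1$ the slope $\sigma_{e0}K$ then tends to $(1-\zeta)/(1+\zeta)$ as $\theta\to0$, which is the exact perpendicular-field value given in \cite{BK}.

\medskip
{\it The perpendicular field is exceptional.} In general the limits $H\to\infty$ and $\theta\to0$ do not commute. Let $\theta=0$, and suppose that phase 1 conducts by itself. That is, suppose there is a stationary square-integrable planar current ${\bf j}_0$, with zero divergence and mean ${\bf e}_y$, that vanishes outside phase 1. The absence of growth is familiar in this case, and the proof is short.

Let ${\bf j},{\bf E}$ be the true fields with $\av{\bf j}={\bf e}_y$. The mean product of a divergence-free and a curl-free field is the product of their means. Since ${\bf e}_z\times{\bf j}$ is curl-free, $\av{{\bf j}_0\cdot({\bf e}_z\times{\bf j})}=0$. Hence
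$$
\rho_{yy}=\av{r|{\bf j}|^2}=\av{{\bf j}_0\cdot{\bf E}}=\av{r\,{\bf j}_0\cdot{\bf j}} .
$$
The Cauchy--Schwarz inequality gives $\rho_{yy}\le r_1\av{|{\bf j}_0|^2}$ for all $H$.

An example is given by equal discs of phase 2, centred on a Mat\'ern hard-core process with a positive gap between the discs. This medium also satisfies (C2). Its magnetoresistance is bounded at $\theta=0$ and linear at every $\theta>0$, and the slope does not vanish as $\theta\to0$. By (\ref{c}), the linear law has a small relative error as soon as $\sin\theta\gg H^{-1/4}(\ln H)^{1/2}$.

The perpendicular-field formulas of \cite{BK} show the same sensitivity to geometry. Their parquet formula is linear at high fields, but it describes one hierarchical structure. Their droplet formula starts from $\sigma_1^{p_1}\sigma_2^{p_2}$. The dual transformation is a hyperbolic isometry of the half-plane of complex resistivities. So this formula divides the geodesic between the points $r_j+iH/n_j$ in the ratio $p_2:p_1$. If $D$ is the length of the geodesic, this means
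$$
\frac1{\rho_{yy}}=\frac{r_1^{-1}\sinh p_1D+r_2^{-1}\sinh p_2D}{\sinh D},\qquad
\cosh D=1+\frac{(r_1-r_2)^2+H^2(n_1^{-1}-n_2^{-1})^2}{2r_1r_2}.
$$
The droplet resistivity therefore grows as $H^{2\min(p_1,p_2)}$. It is asymptotically linear only at $p_1=1/2$.

\medskip
{\it A case solvable at all fields.} Let $r=1$, $n=\pm1$ and $\theta=\pi/2$. Then $M_\chi$ is constant, and (\ref{cauchy}) evaluates $\Sigma$ with no error. For every isotropic geometry,
$$
\rho_{yy}=\frac{(1+H^2)\,Y}{Y+(p_1-p_2)^2H^2},\qquad
Y=1+4p_1p_2\big(\sqrt{1+H^2}-1\big).
$$
For $p_1\ne p_2$ this equals $KH+1-K^2+o(1)$, with $K=4p_1p_2/(p_1-p_2)^2$ as in (\ref{K}). At fixed angle, the remainder in (\ref{c}) can thus be improved at most by its logarithmic factor.

\medskip
{\it Physical picture.} The proof has a simple interpretation. The Hall drift carries a current proportional to the local $n$, and the mismatch between grains is drained along the field. As in \cite{Her,DD}, the important fluctuations have wave vectors almost perpendicular to ${\bf H}$, here $|k_x|\lesssim\ep|k_y|$. Isotropy makes their weight proportional to $\ep\av{\tilde n^2}$, whatever the shape of the grains. The resulting current jets cross about $1/\ep$ grains, so they respond only to one-point averages.

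Two consequences could be tested in columnar samples. First, $K^{-2}$ is a linear function of $\sin^2\theta$. Second, $K$ grows as $\bar n^{-2}$ near compensation. The latter resembles the maximum observed in \cite{Lee}. Those samples are not known to be columnar, so the comparison is only qualitative.

\medskip
{\it Limits of the result.} The theorem concerns the bulk tensor, with the sample size, including its thickness, sent to infinity before the field. It does not apply to a strictly two-dimensional sheet, where the orbital effect involves only the normal component of ${\bf H}$. Perfect insulators and perfect conductors are excluded. We do not claim that the power of $\sin\theta$ in (\ref{c}) is optimal, or that the slope is universal without (C1).

\sect{5. Conclusion}

Every statistically isotropic, uncompensated layered Drude medium of finite contrast with inhomogeneous carrier density has a linearly growing transverse magnetoresistance in a tilted field. Under condition (C1) the slope is given exactly by (\ref{K}), for any number of phases, any concentrations and any geometry. Under (C2) the resistivity differs from a straight line by at most $O(\ln^2H)$ at fixed angle. At exact compensation the linear law passes to the other diagonal components, with the explicit slopes (\ref{d}). The special geometries on which the exact two-phase linear laws in a perpendicular field rely are not needed at any other orientation.

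\begin{thebibliography}{99}
\bibitem{Xu} R.~Xu, A.~Husmann, T.F.~Rosenbaum, M.-L.~Saboungi, J.E.~Enderby, P.B.~Littlewood, Nature {\bf 390} (1997) 57.
\bibitem{Lee} M.~Lee, T.F.~Rosenbaum, M.-L.~Saboungi, H.S.~Schnyders, Phys. Rev. Lett. {\bf 88} (2002) 066602.
\bibitem{Abr} A.A.~Abrikosov, Phys. Rev. B {\bf 58} (1998) 2788.
\bibitem{Her} C.~Herring, J. Appl. Phys. {\bf 31} (1960) 1939.
\bibitem{DD} Yu.A.~Dreizin, A.M.~Dykhne, Sov. Phys. JETP {\bf 36} (1973) 127.
\bibitem{BS} D.J.~Bergman, D.G.~Stroud, Phys. Rev. B {\bf 62} (2000) 6603; cond-mat/0006351.
\bibitem{PL} M.M.~Parish, P.B.~Littlewood, Nature {\bf 426} (2003) 162.
\bibitem{KOW} F.~Kisslinger, C.~Ott, H.B.~Weber, Phys. Rev. B {\bf 95} (2017) 024204; arXiv:1609.02418.
\bibitem{Ram} N.~Ramakrishnan, Y.T.~Lai, S.~Lara, M.M.~Parish, S.~Adam, Phys. Rev. B {\bf 96} (2017) 224203.
\bibitem{Dyk} A.M.~Dykhne, Sov. Phys. JETP {\bf 32} (1971) 63 and 348.
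\bibitem{Mil} G.W.~Milton, Phys. Rev. B {\bf 38} (1988) 11296.
\bibitem{BK} S.A.~Bulgadaev, F.V.~Kusmartsev, {\it Large linear magnetoresistivity in strongly inhomogeneous planar and layered systems}, cond-mat/0505163.
\bibitem{GS} V.~Guttal, D.~Stroud, Phys. Rev. B {\bf 71} (2005) 201304(R); cond-mat/0502162.
\bibitem{MB} R.~Magier, D.J.~Bergman, Phys. Rev. B {\bf 74} (2006) 094423.
\bibitem{BSt} D.J.~Bergman, Y.M.~Strelniker, Phys. Rev. B {\bf 60} (1999) 13016; see also D.J.~Bergman, cond-mat/0006376.
\bibitem{BBS} S.V.~Barabash, D.J.~Bergman, D.~Stroud, Phys. Rev. B {\bf 64} (2001) 174419; cond-mat/0006338.
\bibitem{StB} Y.M.~Strelniker, D.J.~Bergman, Phys. Rev. B {\bf 61} (2000) 6288; {\bf 67} (2003) 184416.
\bibitem{BM} M.~Briane, G.W.~Milton, SIAM J. Appl. Math. {\bf 70} (2010) 3272.
\bibitem{CP} M.~Camar-Eddine, L.~Pater, {\it Homogenization of high-contrast and non symmetric conductivities for non periodic columnar structures}, arXiv:1302.7222.
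\bibitem{JKO} V.V.~Jikov, S.M.~Kozlov, O.A.~Oleinik, {\it Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.
\bibitem{Bac} G.E.~Backus, J. Geophys. Res. {\bf 67} (1962) 4427; G.W.~Milton, {\it The Theory of Composites}, Cambridge University Press, 2002, Ch.~9.
\end{thebibliography}

\end{document}
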